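\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RR}{\mathbb R}
\newcommand{\cb}{\mathcal B}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}

\title[SRB measures from one typical orbit]{SRB measures for weakly expanding central directions from one typical orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alves, Dias, Luzzatto and Pinheiro proved that, for a $C^{1+}$ diffeomorphism with a partially hyperbolic splitting $E^s\oplus E^{cu}$, finitely many transitive attractors and SRB measures describe almost every orbit that expands $E^{cu}$ at a definite rate along a subsequence of times. We give a short proof of this theorem which uses neither inducing nor entropy. A second moment estimate shows that a limit of the empirical measures of one typical orbit dominates an average of volumes on unstable disks. Hopf's argument then yields all the conclusions at once.
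\end{abstract}

\maketitle

\section{Introduction}

Palis conjectured \cite{P05} that, for a typical dynamical system $f\colon M\to M$, finitely many measures account for the statistics of Lebesgue almost every orbit. The orbits accounted for by an invariant probability measure $\mu$ are those in its \emph{basin}
\[
\cb(\mu)=\Big\{x\in M:\ \frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}\to\mu\ \text{ in the weak$^*$ topology}\Big\},
\]
and $\mu$ is called \emph{physical} when this set has positive Lebesgue measure. Alves, Dias, Luzzatto and Pinheiro \cite{ADLP} established existence and finiteness of physical measures for partially hyperbolic diffeomorphisms under a weak assumption of expansion in the central direction. The aim of this paper is to give a simpler proof of their theorem.

\subsection{SRB measures}
In all that follows, $M$ is a compact Riemannian manifold and $f\colon M\to M$ is a $C^{1+}$ diffeomorphism, so that $Df$ is $\alpha$-H\"older for some $0<\alpha\le1$. We write $\leb$ for the volume on $M$ and $\leb_\Delta$ for the volume on a submanifold $\Delta$. The sets
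\[
W^u(y)=\Big\{z\in M:\ \limsup_{k\to\infty}\frac1k\log\dist(f^{-k}(y),f^{-k}(z))<0\Big\}
\]
partition $M$ and are permuted by $f$. If $\mu$ is an ergodic invariant probability measure, then for $\mu$ almost every $y$ the set $W^u(y)$ is an immersed submanifold, the \emph{unstable manifold} of $y$, whose dimension is the number of positive Lyapunov exponents \cite{BP07}. A measurable partition is \emph{subordinate} to $W^u$ if the atom of $\mu$ almost every $y$ is a neighbourhood of $y$ in $W^u(y)$. The ergodic measure $\mu$ is an \emph{SRB measure} if none of its exponents vanishes and its conditional measures on such partitions are absolutely continuous with respect to the volume of the unstable manifolds. Every SRB measure is physical \cite{PS89}.

\subsection{Partial hyperbolicity}
Uniformly hyperbolic attractors carry SRB measures by the work of Sinai, Ruelle and Bowen; see \cite{BDV} for an account of that theory and of its extensions. Here only the contraction is uniform. Let $K\subseteq M$ be compact with $f(K)\subseteq K$. The map $f$ is \emph{partially hyperbolic} on $K$ if there are a continuous $Df$-invariant splitting $T_KM=E^s\oplus E^{cu}$, a Riemannian metric $\|\cdot\|_*$ and $\lambda<1$ with
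\begin{equation}\label{e.ph}
\|Df|_{E^s_x}\|_*<\lambda
\quad\text{and}\quad
\|Df|_{E^s_x}\|_*\,\|Df^{-1}|_{E^{cu}_{f(x)}}\|_*<\lambda
\qquad\text{for all }x\in K.
\end{equation}
We put $s=\dim E^s$ and $u=\dim E^{cu}$.

\subsection{Nonuniform expansion}
Following \cite{ADLP}, we call $f$ \emph{weakly non-uniformly expanding} along $E^{cu}$ on a set $H\subseteq K$ if, for some $\epsilon>0$ and some Riemannian metric $\|\cdot\|$,
\begin{equation}\label{e.nue}
\liminf_{n\to\infty}\frac1n\sum_{j=1}^n\log\|Df^{-1}|_{E^{cu}_{f^j(x)}}\|<-\epsilon
\qquad\text{for all }x\in H.
\end{equation}
The metrics in \eqref{e.ph} and \eqref{e.nue} may differ. Lengths and volumes will refer to the second one. The following is \cite[Theorem A]{ADLP}.

\begin{maintheorem}\label{thA}
Suppose that the $C^{1+}$ diffeomorphism $f$ is partially hyperbolic on the forward invariant compact set $K$, and weakly non-uniformly expanding along $E^{cu}$ on a set $H\subseteq K$ with $\leb(H)>0$. Then there are SRB measures $\mu_1,\dots,\mu_\ell$, with supports $\Omega_1,\dots,\Omega_\ell\subseteq K$, such that:
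\begin{enumerate}
\item each $\Omega_j$ is closed, invariant and transitive, and Lebesgue almost every $x\in H$ satisfies $\omega(x)=\Omega_j$ for some $j$;
\item each $\cb(\mu_j)$ contains Lebesgue almost all of a nonempty open set, and Lebesgue almost every $x\in H$ lies in some $\cb(\mu_j)$.
\end{enumerate}
\end{maintheorem}

In \cite{ADLP} the basins are said to have nonempty interior. This must be understood modulo null sets, as in item (2): already for a hyperbolic toral automorphism, the periodic points are dense and lie outside the basin of the SRB measure. The transitive case \cite[Corollary B]{ADLP} also follows.

\begin{maincorollary}\label{coB}
If in addition $f$ is transitive, $K=M$ and $H$ has full Lebesgue measure, then $f$ has exactly one SRB measure. Lebesgue almost every $x$ lies in its basin and satisfies $\omega(x)=M$.
\end{maincorollary}

\subsection{Typical orbits}
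With $\limsup$ in place of $\liminf$ in \eqref{e.nue}, the SRB measures were obtained by Alves, Bonatti and Viana \cite{ABV}. As in \cite{PS82}, they average the iterates of the volume on a disk, and they control the part of the average that comes from hyperbolic times. Under \eqref{e.nue} there is no evident lower bound for the mass of that part, because different points may accumulate their hyperbolic times on different time scales.

This obstacle was overcome in \cite{ADLP} by first finding the attractors, then building a Gibbs-Markov-Young structure in each of them, and finally proving that its return time is integrable. Burguet and Yang \cite{BY} gave a second proof, in the setting of attractors, by a method that also applies to other classes of maps; see \cite{CM} for a recent development. They select F{\o}lner sets of times shared by sets of points whose volume is not exponentially small, prove a Gibbs estimate along these times, and deduce a lower bound for the entropy. Absolute continuity then comes from the Ledrappier-Young theorem \cite{LY85,Bro22}, while finiteness and the covering by basins need further arguments.

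We avoid the obstacle by working with a single orbit, so that no time scales have to be matched. At a hyperbolic time $n$, a small disk around $x$ is mapped by $f^n$, with bounded distortion, onto a disk of fixed size. Let $\rho^x_n$ be the image of its normalized volume. The differences $\delta_{f^n(x)}-\rho_n^x$ have exponentially decaying correlations as functions of $x$, so their averages tend to zero almost everywhere. This convergence holds along the full sequence of times, hence along whichever subsequence \eqref{e.nue} provides. A limit of the empirical measures of $x$ therefore dominates an average of volumes on unstable disks. We carry this out in each of finitely many boxes chosen in advance. Each box yields at most one measure, so finiteness is automatic.

Several ingredients are borrowed. Comparing an orbit with its conditional distributions through a law of large numbers is an idea used by Breiman \cite{Bre60} for Markov chains. The closest forms known to us are those of Hochman and Shmerkin \cite[Theorem 2.1]{HS15} and Hochman \cite[Theorem 2.2]{Hoc22}, which concern sequences of partitions. For a uniformly expanding bundle, it is known that the empirical measures of typical points accumulate on Gibbs $u$-states; see \cite[Section 11.2]{BDV} and \cite{CYZ}. Lemmas \ref{l.pliss}, \ref{l.predisk} and \ref{l.dist} are versions of standard facts from \cite{ABV}, which we reprove, and Hopf's argument is used much as it is there. Taking limits in a compact space of disks is in the spirit of \cite{CDP}. Our contribution is the observation that the law of large numbers holds for hyperbolic pre-disks, which are not nested and do not form partitions, and that it suffices for Theorem \ref{thA}. The results of \cite{ADLP} on Gibbs-Markov-Young structures and liftability are neither used nor reproved here.

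Apart from the unstable manifolds in the definition of SRB measures, the dynamical results that we quote are the theorems of Birkhoff and Oseledets, the ergodic decomposition, and the following two classical facts. They concern the compact invariant set $\Lambda=\bigcap_{n\ge0}f^n(K)$, which contains $\omega(x)$ for every $x\in K$.
\begin{itemize}
\item[(S$_1$)] \emph{Stable manifolds} \cite{HPS}. Through each $y\in\Lambda$ there is a $C^1$ disk $W^s_{\rm loc}(y)$, tangent to $E^s_y$ and varying continuously with $y$ in the $C^1$ topology, such that $\dist(f^n(y),f^n(z))\to0$ for all $z\in W^s_{\rm loc}(y)$.
\item[(S$_2$)] \emph{Absolute continuity} \cite{PS89}, \cite[Section 8.6]{BP07}. The holonomy along these disks, between two $u$-dimensional $C^1$ disks transverse to them, sends sets of zero volume to sets of zero volume.
\end{itemize}

Section \ref{s.boxes} reduces Theorem \ref{thA} and Corollary \ref{coB} to a statement about one box. Section \ref{s.leaf} constructs the pre-disks, Section \ref{s.lln} proves the law of large numbers, and Section \ref{s.srb} produces the SRB measure. The letter $C$ denotes constants that may change from line to line but do not depend on times, points or pre-disks.

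\section{Boxes and transitive attractors}\label{s.boxes}

From now on the hypotheses of Theorem \ref{thA} are in force, and $\sigma=e^{-\epsilon/4}$. In this section we fix the boxes, state the main proposition, and derive the theorem from it.

\subsection{Cones}
Extend $E^s$ and $E^{cu}$ continuously to a neighbourhood of $K$. A $u$-plane $E\subset T_yM$ transverse to $E^s_y$ is the graph of a linear map $L_E\colon E^{cu}_y\to E^s_y$, and we call $\|L_E\|_*$ its \emph{slope}. Over $K$, the derivative acts on these maps by $L\mapsto Df|_{E^s}\circ L\circ Df^{-1}|_{E^{cu}}$, a linear operator of norm less than $\lambda$. By continuity and compactness we may fix first $0<a<1/8$ and then $\delta>0$ so that the two properties below hold. Here $U$ is the closed $\delta$-neighbourhood of $K$, and a \emph{$cu$-plane} is a plane of slope at most $a$ at a point of $U$.
\begin{itemize}
\item[(C$_1$)] If $y,f(y)\in U$, then $Df(y)$ sends $cu$-planes to $cu$-planes. It also preserves the planes of slope at most $2a$, and on them it contracts $\|L_E-L_{E'}\|_*$ by the factor $\lambda$.
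\item[(C$_2$)] If $x\in K$ and $E$ is a $cu$-plane at a point within distance $\delta$ of $x$, then
\[
\|Df^{-1}|_E\|\le\sigma^{-1}\|Df^{-1}|_{E^{cu}_x}\|.
\]
\end{itemize}

\subsection{Boxes}
Let $B^u\subset\RR^u$ and $B^s\subset\RR^s$ be the open unit balls. Given $p\in K$, identify $E^{cu}_p$ with $\RR^u$ and $E^s_p$ with $\RR^s$, isometrically for $\|\cdot\|_*$, and use $(t,w)\mapsto\exp_p(rt+rw)$ as a chart on $2B^u\times2B^s$. In this chart we call $Q=B^u\times B^s$ a \emph{box} and $Q'=\frac12B^u\times\frac12B^s$ its \emph{core}, and we set $\pi(t,w)=t$. We take $r>0$ so small that:
\begin{itemize}
\item[(B$_1$)] the Riemannian norm of any vector in the chart is at most $\delta/3$ times its Euclidean norm; in particular $Q\subset U$;
\item[(B$_2$)] the tangent planes of the horizontal disks $B^u\times\{w\}\subset Q$ are $cu$-planes, and each $cu$-plane at a point of $Q$ is the graph of a linear map $\RR^u\to\RR^s$ of norm at most $1/8$;
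\item[(B$_3$)] for $y\in\Lambda\cap Q$, the disk $W^s_{\rm loc}(y)$ contains a graph $\{(g_y(w),w):w\in B^s\}$ through $y$, where $g_y$ is $\frac18$-Lipschitz and depends continuously on $y$.
\end{itemize}
The last property follows from (S$_1$) if $p\in\Lambda$, and is vacuous for small $r$ otherwise. We fix once and for all finitely many boxes whose cores cover $K$.

\subsection{Hyperbolic times}
An integer $n\ge1$ is a \emph{hyperbolic time} of $x\in K$ if
\begin{equation}\label{e.ht}
\prod_{j=n-k+1}^n\|Df^{-1}|_{E^{cu}_{f^j(x)}}\|\le\sigma^{2k}\qquad\text{for }1\le k\le n.
\end{equation}
For a box $Q$, let $H_Q$ be the Borel set of those $x\in K$ whose hyperbolic times $n$ with $f^n(x)\in Q'$ form a set of positive upper density in $\mathbb N$.

\begin{Lemma}\label{l.pliss}
Every $x\in H$ belongs to $H_Q$ for some box $Q$.
\end{Lemma}

\begin{proof}
This is Pliss's argument. Put $S_0=0$ and
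\[
S_n=-\frac{n\epsilon}2-\sum_{j=1}^n\log\|Df^{-1}|_{E^{cu}_{f^j(x)}}\|.
\]
Then $n$ is a hyperbolic time exactly when $S_n\ge S_k$ for all $k<n$. The increments of $S_n$ are bounded above by some $A>0$. Hence $\max_{k\le n}S_k$ increases only at hyperbolic times, and by at most $A$ each time. By \eqref{e.nue} we have $S_n>n\epsilon/2$ for infinitely many $n$, and for these $n$ there are at least $n\epsilon/(2A)$ hyperbolic times in $[1,n]$. Since the orbit stays in the union of finitely many cores, one of them is visited along a set of hyperbolic times of positive upper density.
\end{proof}

Sections \ref{s.leaf} to \ref{s.srb} are devoted to the next statement.

\begin{Proposition}\label{p.box}
If $\leb(H_Q)>0$, there is an SRB measure $\mu$ with $\supp\mu\subseteq\Lambda$ such that $\omega(z)\subseteq\supp\mu$ for every $z\in Q'$, and $\leb(Q'\setminus\cb(\mu))=0$.
\end{Proposition}

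\begin{proof}[Proof of Theorem \ref{thA}]
Let $Q_1,\dots,Q_\ell$ be the boxes with $\leb(H_{Q_j})>0$, let $\mu_j$ be the measures given by Proposition \ref{p.box}, and let $\Omega_j=\supp\mu_j$. Each $\Omega_j$ is closed and invariant, and it is transitive because $\mu_j$ is ergodic. The basin $\cb(\mu_j)$ contains almost all of the open set $Q_j'$.

By Lemma \ref{l.pliss}, almost every $x\in H$ lies in some $H_{Q_j}$, and then its orbit enters $Q'_j$. Thus $\omega(x)\subseteq\Omega_j$. Unless $x$ belongs to the null set $\bigcup_{n\ge0}f^{-n}(Q_j'\setminus\cb(\mu_j))$, we also have $x\in\cb(\mu_j)$, which implies $\omega(x)\supseteq\Omega_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coB}]
An orbit whose $\omega$-limit set is $M$ enters each $Q'_j$, so $\Omega_j=M$. For any $i,j$, some open set $f^n(Q'_i)\cap Q'_j$ is nonempty. Almost all of it lies in both $\cb(\mu_i)$ and $\cb(\mu_j)$, so $\mu_i=\mu_j$. The basin of this measure has full volume, and hence there is no other physical measure.
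\end{proof}

\section{Construction on a reference leaf}\label{s.leaf}

Fix a box $Q$ with $\leb(H_Q)>0$. By Fubini's theorem there is a horizontal disk $\Delta$ of some box, not necessarily $Q$, with $\leb_\Delta(H_Q)>0$. In this section we study the pieces of $\Delta$ that are stretched across $Q$ at hyperbolic times.

A \emph{plaque} is the graph in $Q$ of a $\frac18$-Lipschitz map $h\colon B^u\to\RR^s$ with $|h|\le3/4$. With the uniform distance, the plaques form a compact metric space $\Gamma$. For $\gamma\in\Gamma$, let $m_\gamma$ be the lift to $\gamma$ of the normalized Lebesgue measure on $B^u$. The map $\gamma\mapsto m_\gamma$ is weak$^*$ continuous.

A set $V\subseteq\Delta$ is a \emph{pre-disk of order} $n\ge1$ if $f^n(V)$ is a plaque and every $z\in f^n(V)$ satisfies
\begin{equation}\label{e.pre}
f^{-k}(z)\in U\quad\text{and}\quad\|Df^{-k}|_{T_zf^n(\Delta)}\|\le\sigma^k\qquad\text{for }0\le k\le n.
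\end{equation}
By (B$_2$) and (C$_1$), the tangent planes of $f^j(\Delta)$ along $f^j(V)$ are then $cu$-planes for $0\le j\le n$. In particular the embedded disk $f^n(\Delta)$ is a $C^1$ graph near each point of $f^n(V)$, so the plaque $f^n(V)$ is $C^1$ and open in $f^n(\Delta)$. Two such plaques agree over an open and closed subset of $B^u$. Therefore \emph{distinct pre-disks of the same order are disjoint}.

Given $y,z\in f^n(V)$, let $c$ be the path in $f^n(V)$ above the segment $[\pi(y),\pi(z)]$. By (B$_1$) and \eqref{e.pre},
\begin{equation}\label{e.contr}
\operatorname{length}(f^{-k}(c))\le\tfrac12\delta\sigma^k|\pi(y)-\pi(z)|\le\delta\sigma^k\qquad\text{for }0\le k\le n.
\end{equation}

For $x\in\Delta$, let $T(x)$ be the set of $n$ such that $x$ lies in a pre-disk $V$ of order $n$. For such $n$ and $V$ we write
\[
\gamma^x_n=f^n(V)\qquad\text{and}\qquad\rho^x_n=\frac{f^n_*(\leb_\Delta|_V)}{\leb_\Delta(V)}.
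\]

\begin{Lemma}\label{l.predisk}
If $x\in H_Q\cap\Delta$, then $T(x)$ has positive upper density.
\end{Lemma}

\begin{proof}
It is enough to show that $T(x)$ contains every hyperbolic time $n$ such that $f^n(x)\in Q'$ and $\delta\sigma^n<\dist(x,\partial\Delta)$.

Let $c$ be a path in $f^n(\Delta)$ that starts at $f^n(x)$ and has length $L<\delta$. Let $c'$ be an initial arc of $c$ such that $f^{-k}(c')$ has length at most $\delta$ for all $0\le k\le n$. Then $f^{-k}(c')$ stays within distance $\delta$ of $f^{n-k}(x)\in K$, and by (C$_1$) the tangent planes of $f^{n-k}(\Delta)$ along it are $cu$-planes. So (C$_2$) and \eqref{e.ht} give \eqref{e.pre} at every $z\in c'$. The length of $f^{-k}(c')$ is thus at most $\sigma^kL$, which is strictly less than $\delta$. By continuity, the longest such arc $c'$ is all of $c$. We conclude that along $c$ the property \eqref{e.pre} holds and the tangent planes of $f^n(\Delta)$ are $cu$-planes. Moreover $f^{-n}(c)$ has length at most $\delta\sigma^n$, so $c$ stays in a compact subset of $f^n(\Delta)$ that does not depend on $c$.

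Now lift to $f^n(\Delta)$, through $\pi$ and starting at $f^n(x)$, the segments of $B^u$ that issue from $\pi(f^n(x))$. By the previous paragraph, (B$_1$) and (B$_2$), a partial lift has slope at most $1/8$ in the chart, has length less than $\delta$, and stays in $\{|w|\le3/4\}$. It also stays in a compact subset of $f^n(\Delta)$, and $\pi|_{f^n(\Delta)}$ is a local diffeomorphism along its closure. Hence every segment lifts entirely. The lifts form a plaque through $f^n(x)$ on which \eqref{e.pre} holds, so $n\in T(x)$.
\end{proof}

\begin{Lemma}\label{l.dist}
There is $C_1>1$ such that $C_1^{-1}m_{\gamma^x_n}\le\rho^x_n\le C_1m_{\gamma^x_n}$ for all $x\in\Delta$ and $n\in T(x)$.
\end{Lemma}

\begin{proof}
Let $d$ be a Riemannian distance on the compact manifold of all $u$-planes tangent to $M$, and let $F$ be the map that $Df$ induces on it. Each iterate of $F$ is $\alpha$-H\"older, and so is the function $E\mapsto\log|\det Df|_E|$. On the planes of slope at most $2a$ at a point of $U$, the distance $d(E,E')$ is uniformly comparable to $\|L_E-L_{E'}\|_*$. By (C$_1$) there is thus $N\ge1$ such that $F^N$ contracts $d$ by the factor $1/2$ on these planes, at every point $y$ with $y,f(y),\dots,f^N(y)\in U$. For a $cu$-plane $E$ at such a point $y$ and a $cu$-plane $E'$ at any point $z$, it follows that
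\begin{equation}\label{e.planes}
d(F^NE,F^NE')\le\tfrac12d(E,E')+C\dist(y,z)^\alpha.
\end{equation}
Indeed, if $z$ is close to $y$, the parallel transport $E''$ of $E'$ to $y$ has slope at most $2a$ and satisfies $d(E',E'')\le C\dist(y,z)$. We then apply the contraction to the pair $E,E''$ and H\"older continuity to the pair $E'',E'$. If $z$ is not close to $y$, then \eqref{e.planes} holds because $d$ is bounded.

Now let $y,z$ lie in a pre-disk of order $n$, and put $b_j=d(F^j(T_y\Delta),F^j(T_z\Delta))^\alpha$. By \eqref{e.planes} and \eqref{e.contr},
\[
b_{j+N}\le2^{-\alpha}b_j+C\sigma^{\alpha^2(n-j)}\qquad\text{for }0\le j\le n-N.
\]
As $b_0,\dots,b_{N-1}$ are bounded, summation gives $\sum_{j=0}^nb_j\le C+2^{-\alpha}\sum_{j=0}^nb_j$. So this sum is uniformly bounded, and
\[
\left|\log\frac{|\det Df^n|_{T_y\Delta}|}{|\det Df^n|_{T_z\Delta}|}\right|\le C\sum_{j=0}^{n-1}b_j\le C.
\]
The volume on a plaque $\gamma$ is uniformly comparable to $m_\gamma$. Hence the density of $\rho^x_n$ with respect to $m_{\gamma_n^x}$ has a uniformly bounded ratio of supremum to infimum. Both measures are probabilities, and the lemma follows.
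\end{proof}

\section{Averages on the reference leaf}\label{s.lln}

We call a plaque $\gamma$ \emph{unstable} if, for every $k\ge0$,
\begin{equation}\label{e.unst}
\dist(f^{-k}(y),f^{-k}(z))\le\delta\sigma^k|\pi(y)-\pi(z)|\qquad\text{for all }y,z\in\gamma.
\end{equation}
The purpose of this section is to prove the following.

\begin{Proposition}\label{p.dom}
There are an $f$-invariant probability measure $\eta$ on $\Lambda$ and a nonzero finite measure $P$ on $\Gamma$, carried by the unstable plaques, such that
\[
\eta\ge\nu:=\int m_\gamma\,dP(\gamma).
\]
\end{Proposition}

The key step is the next law of large numbers, which requires nothing about the frequency of hyperbolic times. Write $T_n(x)=T(x)\cap[1,n]$.

\begin{Lemma}\label{l.lln}
For $\leb_\Delta$ almost every $x$ and every continuous $\varphi\colon M\to\RR$,
\[
\lim_{n\to\infty}\frac1n\sum_{j\in T_n(x)}\Big(\varphi(f^j(x))-\int\varphi\,d\rho^x_j\Big)=0.
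\]
\end{Lemma}

\begin{proof}
Since $C^0(M)$ has a countable dense set of Lipschitz functions, it suffices to treat one Lipschitz function $\varphi$, with $|\varphi|\le1$. Constants may now depend on $\varphi$. Define $X_n\colon\Delta\to[-2,2]$ by
\[
X_n(x)=\varphi(f^n(x))-\int\varphi\,d\rho^x_n\quad\text{if }n\in T(x),\qquad X_n(x)=0\quad\text{otherwise}.
\]
Thus $X_n$ has zero integral on each pre-disk of order $n$ and vanishes outside these pre-disks. We claim that
\begin{equation}\label{e.cov}
\Big|\int X_jX_n\,d\leb_\Delta\Big|\le C\sigma^{n-j}\qquad\text{for }1\le j\le n.
\end{equation}
The integral is a sum over the disjoint pre-disks $V$ of order $n$, which are of two kinds.

Suppose first that $V$ is contained in a pre-disk of order $j$. On $V$ the function $X_j$ differs from $\varphi\circ f^j$ by a constant, so by \eqref{e.contr} its oscillation is at most $C\sigma^{n-j}$. Since $X_n$ has zero integral on $V$, we get
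\[
\Big|\int_VX_jX_n\,d\leb_\Delta\Big|\le C\sigma^{n-j}\leb_\Delta(V).
\]
These pre-disks contribute at most $C\sigma^{n-j}$ in total.

Suppose next that $V$ is contained in no pre-disk of order $j$, and let $y\in V$ satisfy $X_j(y)\ne0$. Then $y$ lies in a pre-disk $W$ of order $j$, and $V\not\subseteq W$. By \eqref{e.contr} there is a path in $f^j(\Delta)$, of length at most $\delta\sigma^{n-j}$, which starts at $f^j(y)$ and leaves the plaque $f^j(W)$. This plaque is open in $f^j(\Delta)$, so the path first leaves it at a point above $\partial B^u$. Hence $y$ belongs to
\[
W'=\big\{z\in W:\ |\pi(f^j(z))|\ge1-C\sigma^{n-j}\big\}.
\]
By Lemma \ref{l.dist}, $\leb_\Delta(W')\le C\sigma^{n-j}\leb_\Delta(W)$. The pre-disks $W$ are disjoint and $|X_jX_n|\le4$, so the second kind also contributes at most $C\sigma^{n-j}$ in total. This proves \eqref{e.cov}.

Let $A_n=(X_1+\dots+X_n)/n$. By \eqref{e.cov} we have $\int A_n^2\,d\leb_\Delta\le C/n$. So $\sum_kA_{k^2}^2$ is integrable, and $A_{k^2}\to0$ almost everywhere. Finally, $|A_n-A_{k^2}|\le C/k$ for $k^2\le n<(k+1)^2$, because $|X_j|\le 2$.
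\end{proof}

\begin{proof}[Proof of Proposition \ref{p.dom}]
Since $\leb_\Delta(H_Q)>0$, we can fix one point $x\in H_Q\cap\Delta$ at which Lemma \ref{l.lln} holds. By Lemma \ref{l.predisk} and the compactness of $M$ and $\Gamma$, there are $n_i\to\infty$ such that the weak$^*$ limits
\[
\eta=\lim_{i\to\infty}\frac1{n_i}\sum_{j=1}^{n_i}\delta_{f^j(x)}
\qquad\text{and}\qquad
P=\lim_{i\to\infty}\frac1{C_1n_i}\sum_{j\in T_{n_i}(x)}\delta_{\gamma^x_j}
\]
exist and $P\neq0$. The measure $\eta$ is invariant and carried by $\omega(x)\subseteq\Lambda$. For each fixed $k$, condition \eqref{e.unst} defines a closed subset of $\Gamma$, which by \eqref{e.contr} contains $\gamma^x_j$ whenever $j\ge k$. So $P$ is carried by the unstable plaques. For continuous $\varphi\ge0$, Lemmas \ref{l.lln} and \ref{l.dist} give
\begin{align*}
\int\varphi\,d\eta
&\ge\limsup_{i\to\infty}\frac1{n_i}\sum_{j\in T_{n_i}(x)}\varphi(f^j(x))
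=\limsup_{i\to\infty}\frac1{n_i}\sum_{j\in T_{n_i}(x)}\int\varphi\,d\rho^x_j\\
&\ge\lim_{i\to\infty}\frac1{C_1n_i}\sum_{j\in T_{n_i}(x)}\int\varphi\,dm_{\gamma^x_j}
=\int\varphi\,d\nu.\qedhere
\end{align*}
\end{proof}

\section{The SRB measure}\label{s.srb}

It remains to deduce Proposition \ref{p.box} from Proposition \ref{p.dom}. We need two properties of unstable plaques.

\begin{Lemma}\label{l.tangent}
An unstable plaque $\gamma\subseteq\Lambda$ is of class $C^1$, and $\|Df^{-k}|_{E^{cu}_y}\|\le C\sigma^k$ for all $y\in\gamma$ and $k\ge0$.
\end{Lemma}

\begin{proof}
The Lipschitz map $h$ that defines $\gamma$ is differentiable at almost every $t$. At such a point $y=(t,h(t))$, every vector $v$ tangent to $\gamma$ satisfies $\|Df^{-k}v\|\le C\sigma^k\|v\|$, by \eqref{e.unst}. On $\Lambda$ the angle between the two bundles is bounded below and $Df^{-1}$ expands $E^s$, so $v$ has no component in $E^s_y$. The graph of $Dh(t)$ is therefore $E^{cu}_y$. Thus $Dh$ agrees almost everywhere with a continuous function, and $h$ is $C^1$. The estimate extends to all $y\in\gamma$ by continuity.
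\end{proof}

\begin{Lemma}\label{l.core}
Let $\mu$ be an invariant probability measure on $\Lambda$, and let $\gamma\subseteq\supp\mu$ be an unstable plaque with $m_\gamma(\cb(\mu))=1$. Then $\omega(z)\subseteq\supp\mu$ for every $z\in Q'$, and $\leb(Q'\setminus\cb(\mu))=0$.
\end{Lemma}

\begin{proof}
Write $\gamma$ as the graph of $h$ and fix $w\in\frac12B^s$. In the notation of (B$_3$), the stable holonomy from $\gamma$ to the horizontal disk $2B^u\times\{w\}$ is given by $\Phi(t)=g_{(t,h(t))}(w)$. This map is continuous and $|\Phi(t)-t|\le1/4$. For $t_0\in\frac12B^u$, the map $t\mapsto t_0+t-\Phi(t)$ sends the closed ball of radius $3/4$ into itself, so Brouwer's theorem gives $t$ with $\Phi(t)=t_0$.

Hence every $z=(t_0,w)\in Q'$ lies in $W^s_{\rm loc}(y)$ for some $y\in\gamma$. It follows that $\omega(z)=\omega(y)\subseteq\supp\mu$, and that $z\in\cb(\mu)$ whenever $y\in\cb(\mu)$. By Lemma \ref{l.tangent} and (S$_2$), the holonomy sends $\gamma\setminus\cb(\mu)$ to a set of zero volume. So the Borel set $Q'\setminus\cb(\mu)$ is null in every horizontal disk, and Fubini's theorem finishes the proof.
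\end{proof}

\begin{proof}[Proof of Proposition \ref{p.box}]
Take $\eta$, $P$ and $\nu$ from Proposition \ref{p.dom}.

\smallskip
\noindent\emph{Hopf's argument.}
Let $R$ be the set of $y\in\Lambda$ whose forward and backward empirical measures converge to one and the same ergodic measure $\mu_y$, with $y\in\supp\mu_y$. Birkhoff's theorem and the ergodic decomposition give $\eta(R)=1$. Since $\nu\le\eta$, for $P$ almost every $\gamma$ we have that $\gamma$ is unstable and $m_\gamma(R)=1$.

Fix such a plaque. By \eqref{e.unst}, all its points have the same backward averages, so $\mu_y$ equals a single measure $\mu_\gamma$ for all $y\in\gamma\cap R$. Thus $m_\gamma(\cb(\mu_\gamma))=1$. As $\gamma\cap R$ is dense in $\gamma$, we also have $\gamma\subseteq\supp\mu_\gamma\subseteq\Lambda$. By Lemma \ref{l.core}, almost all of $Q'$ lies in $\cb(\mu_\gamma)$. Distinct measures have disjoint basins, so $\mu_\gamma$ is the same ergodic measure $\mu$ for all these plaques. Lemma \ref{l.core} gives both assertions about $Q'$, and we only have to check that $\mu$ is an SRB measure.

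The basin $\cb(\mu)$ is invariant, so for continuous $\varphi$ we have
\[
\int_{\cb(\mu)}\varphi\,d\eta=\int_{\cb(\mu)}\frac1n\sum_{j=0}^{n-1}\varphi\circ f^j\,d\eta\ \longrightarrow\ \eta(\cb(\mu))\int\varphi\,d\mu.
\]
Since $\nu$ is carried by $\cb(\mu)$, this yields
\begin{equation}\label{e.munu}
\mu\ge\eta|_{\cb(\mu)}\ge\nu\ne0.
\end{equation}

\smallskip
\noindent\emph{Lyapunov exponents.}
By \eqref{e.munu} and Lemma \ref{l.tangent}, the bound $\|Df^{-k}|_{E^{cu}_y}\|\le C\sigma^k$ holds for all $k$ on a set of positive $\mu$ measure. As $\mu$ is ergodic, its exponents along $E^{cu}$ are positive. Those along $E^s$ are negative by \eqref{e.ph}. So no exponent vanishes, and the unstable manifolds of $\mu$ have dimension $u$.

\smallskip
\noindent\emph{Conditional measures.}
Consider a measurable partition subordinate to $W^u$. After discarding a $\mu$-null set of atoms, each atom has nonempty interior in an unstable manifold, so each unstable manifold contains at most countably many atoms. Take the Lebesgue decomposition of the conditional measures of $\mu$ with respect to the volume of the unstable manifolds. It depends measurably on the atom. So there is a Borel set $Z$, contained in the union of the remaining atoms, which carries almost all the singular parts and has zero volume in each atom.

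Then $Z$ meets every set $W^u(y)$ in a set of zero $u$-dimensional Hausdorff measure, and so does the invariant set $Z'=\bigcup_{n\in\mathbb Z}f^n(Z)$. An unstable plaque lies in a single set $W^u(y)$, and therefore $\nu(Z')=0$. By \eqref{e.munu} we have $\mu(M\setminus Z')>0$, and ergodicity gives $\mu(Z')=0$. Hence the singular parts vanish almost everywhere, and $\mu$ is an SRB measure.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABV} J. F. Alves, C. Bonatti, M. Viana, \emph{SRB measures for partially hyperbolic systems whose central direction is mostly expanding}, Invent. Math. 140 (2000), 351--398.

\bibitem{ADLP} J. F. Alves, C. L. Dias, S. Luzzatto, V. Pinheiro, \emph{SRB measures for partially hyperbolic systems whose central direction is weakly expanding}, J. Eur. Math. Soc. 19 (2017), 2911--2946; arXiv:1403.2937.

\bibitem{BP07} L. Barreira, Ya. Pesin, \emph{Nonuniform hyperbolicity}, Encyclopedia Math. Appl. 115, Cambridge University Press, 2007.

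\bibitem{BDV} C. Bonatti, L. J. D\'iaz, M. Viana, \emph{Dynamics beyond uniform hyperbolicity}, Encyclopaedia Math. Sci. 102, Springer, 2005.

\bibitem{Bre60} L. Breiman, \emph{The strong law of large numbers for a class of Markov chains}, Ann. Math. Statist. 31 (1960), 801--803.

\bibitem{Bro22} A. Brown, \emph{Smoothness of stable holonomies inside center-stable manifolds}, Ergodic Theory Dynam. Systems 42 (2022), 3593--3618.

\bibitem{BY} D. Burguet, D. Yang, \emph{SRB measures for mostly expanding partially hyperbolic diffeomorphisms via the variational approach}, arXiv:2311.14433.

\bibitem{CM} Y. Cao, Z. Mi, \emph{Physical measures for partially hyperbolic systems with $u$-definite subbundles}, arXiv:2610.24743.

\bibitem{CDP} V. Climenhaga, D. Dolgopyat, Ya. Pesin, \emph{Non-stationary non-uniform hyperbolicity: SRB measures for dissipative maps}, Comm. Math. Phys. 346 (2016), 553--602.

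\bibitem{CYZ} S. Crovisier, D. Yang, J. Zhang, \emph{Empirical measures of partially hyperbolic attractors}, Comm. Math. Phys. 375 (2020), 725--764.

\bibitem{HPS} M. Hirsch, C. Pugh, M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{Hoc22} M. Hochman, \emph{A short proof of Host's equidistribution theorem}, Israel J. Math. 251 (2022), 527--539; arXiv:2103.08938.

\bibitem{HS15} M. Hochman, P. Shmerkin, \emph{Equidistribution from fractal measures}, Invent. Math. 202 (2015), 427--479; arXiv:1302.5792.

\bibitem{LY85} F. Ledrappier, L.-S. Young, \emph{The metric entropy of diffeomorphisms. Part I}, Ann. of Math. (2) 122 (1985), 509--539.

\bibitem{P05} J. Palis, \emph{A global perspective for non-conservative dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 485--507.

\bibitem{PS82} Ya. Pesin, Ya. Sinai, \emph{Gibbs measures for partially hyperbolic attractors}, Ergodic Theory Dynam. Systems 2 (1982), 417--438.

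\bibitem{PS89} C. Pugh, M. Shub, \emph{Ergodic attractors}, Trans. Amer. Math. Soc. 312 (1989), 1--54.

\end{thebibliography}

\end{document}
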